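# A symmetry proof of the generalized Fisher inequality for tactical decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiermaier and Wassermann proved that a tactical decomposition of a combinatorial or subspace $t$-design has at least as many block classes as classes of $s$-subsets (or $s$-subspaces), whenever $2s\le t$. We give a short proof that treats both kinds of design at once. The kernel of the incidence map is invariant under the full symmetric or general linear group, even if the design has no symmetry. Testing the orthogonal projection onto this kernel against a single block then shows that the kernel is zero. The proof uses no intersection numbers, no binomial or Gaussian coefficients, and no rank theorem for inclusion matrices.

## 1. The theorem

Let $V$ be a set of size $v$, or a vector space of dimension $v$ over $\mathbb F_q$. We use one notation for both cases.

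| | sets | vector spaces |
|---|---|---|
| $L_i$ | the $i$-subsets of $V$ | the $i$-subspaces of $V$ |
| $\operatorname{rk}X$ | cardinality | dimension |
| $X+Y$ | union | sum |
| $G$ | $\operatorname{Sym}(V)$ | $\operatorname{GL}(V)$ |
| basis of $X$ | the set $X$ itself | linear basis |

For $t\le k$, a *$t$-$(v,k,\lambda)$ design* is a family $\mathcal D\subseteq L_k$ of *blocks* such that every member of $L_t$ lies in exactly $\lambda$ blocks.

A sequence of partitions $\mathfrak P_i$ of $L_i$, for $0\le i\le v$, is *tactical* if for all $x\le y$, $\mathcal X\in\mathfrak P_x$ and $\mathcal Y\in\mathfrak P_y$, the numbers
$$
R^{(xy)}_{\mathcal X,\mathcal Y}=\#\{Y\in\mathcal Y: X_0\subseteq Y\},
\qquad
K^{(xy)}_{\mathcal X,\mathcal Y}=\#\{X\in\mathcal X: X\subseteq Y_0\}
$$
do not depend on the choice of $X_0\in\mathcal X$ and $Y_0\in\mathcal Y$.

The main theorem of Kiermaier and Wassermann [9, Theorem 3.19 and Section 4] is the following.

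**Theorem 1.** *Let $(\mathfrak P_0,\dots,\mathfrak P_v)$ be tactical. Let $\mathcal D$ be a non-empty combinatorial or subspace $t$-$(v,k,\lambda)$ design with $t\le k\le v-t$, and suppose that $\mathcal D=\bigcup\mathfrak B$ with $\mathfrak B\subseteq\mathfrak P_k$. Then*
$$
\#\mathfrak B\ \ge\ \#\mathfrak P_s\qquad\text{for all } 0\le s\le\lfloor t/2\rfloor .
$$

## 2. Previous work and what is new

Bose [2] proved Fisher's inequality by showing that the point–block incidence matrix has independent rows. Ray-Chaudhuri and Wilson [14] extended this to $s$-subsets versus the blocks of a $2s$-design. The inequality for subspace designs is due to Cameron [3]; see also Suzuki [15]. Block [1] and Kantor [7] proved the inequality for point classes versus block classes.

For sets, Noda [12] studied tactical decompositions of $s$-subsets versus blocks as early as 1976, and Kreher [10] treated orbits of automorphism groups. By Block's argument, Theorem 1 follows once the incidence matrix of $L_s$ versus $\mathcal D$ is known to have independent rows. That independence is the real content, and the known proofs follow three main routes.

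1. **Intersection numbers [14].** One shows that the number of blocks containing an $s$-set $Y$ and meeting an $s$-set $X$ in a given number of points depends only on $\#(X\cap Y)$. These numbers form a triangular system with non-zero diagonal.

2. **Wilson's identity [16].** One shows that the numbers $\lambda_{i,j}$ of blocks containing $i$ given points and avoiding $j$ others are well defined, and that $\lambda_{s,s}>0$. One then proves
$$
NN^{\top}=\sum_{j=0}^{s}\lambda_{2s-j,\,j}\,W_{js}^{\top}W_{js},
$$
where $N$ is the incidence matrix and $W_{js}$ is the inclusion matrix of $L_j$ versus $L_s$. It follows that $NN^\top$ is positive definite. Together with Block's argument, this is the simplest earlier self-contained proof I know. The proof in [9] develops a tactical version of the identity and symmetrizes it with square roots of class sizes. For subspaces it needs the appropriate one of two $q$-analogs of $\lambda_{i,j}$.

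3. **Polynomials and association schemes [5, 11].** A sum of squares shows that a function of degree at most $s$ which vanishes on $\mathcal D$ vanishes on all of $L_k$. One then needs the dimension of the space of such functions. This is a separate result, the full-rank theorem of Gottlieb [6] and Kantor [8]; see also [13].

**What is new is the proof, not the statement.** The argument below needs none of the numbers or identities of routes 1 and 2, and no separate rank theorem as in route 3. In their place it uses the extension of a basis and the fact that an orthogonal projection shares the symmetries of its image. The only design theory needed is that a $t$-design is also an $i$-design for $i\le t$, and the values of the parameters play no role.

The ingredients are classical. The sum of squares is the one in Bose's method and in route 3. Invariant matrices are the starting point of the Johnson and Grassmann schemes. The choice of a least intersection size is a form of the triangularity in [14], and symmetry combined with triangularity is a familiar way to treat complete inclusion matrices (compare [4, 8]). The contribution is to apply these ideas to the projection onto the kernel of the design's own incidence map, so that one block finishes the proof. I have not found this argument in the literature.

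## 3. The proof

Fix $s$ with $2s\le t$. The hypotheses give $s\le k\le v-s$. We use two elementary facts.

**(A)** *For $i\le t$, every $U\in L_i$ lies in the same number $\lambda_i$ of blocks.*

Suppose $U$ lies in $n$ blocks. Counting the pairs $(T,B)\in L_t\times\mathcal D$ with $U\subseteq T\subseteq B$ gives $nb=\lambda a$. Here $a$ counts the members of $L_t$ containing $U$, and $b>0$ counts those between $U$ and a fixed member of $L_k$ containing $U$. Neither depends on the choice of $U\in L_i$.

**(B)** *$G$ is transitive on the pairs $(X,Y)\in L_s\times L_s$ with a given value of $\operatorname{rk}(X\cap Y)$.*

Extend a basis of $X\cap Y$ to a basis of $X$ and to a basis of $Y$, and extend their union to a basis of $V$. Do the same for a second pair, and map the first basis to the second, piece by piece.

**Proposition 2.** *The space*
$$
Z=\Big\{w\in\mathbb R^{L_s}\ :\ \sum_{Y\in L_s,\ Y\subseteq B}w(Y)=0\ \text{ for every }B\in\mathcal D\Big\}
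$$
*is zero.*

*Proof.* Throughout, $X$ and $Y$ range over $L_s$. Since $\operatorname{rk}(X+Y)\le 2s\le t$, fact (A) gives
$$
\sum_{B\in\mathcal D}\Big(\sum_{Y\subseteq B}w(Y)\Big)^{2}
=\sum_{X,Y}\lambda_{\operatorname{rk}(X+Y)}\,w(X)\,w(Y).
\tag{1}
$$
The left side vanishes exactly on $Z$, and the right side is $G$-invariant. So $G$ preserves $Z$. Since $G$ permutes coordinates, it also preserves $Z^\perp$, and hence commutes with the orthogonal projection $P$ onto $Z$. Thus $P_{gY,gX}=P_{Y,X}$ for all $g\in G$, and by (B)
$$
P_{Y,X}=p\big(\operatorname{rk}(X\cap Y)\big)
$$
for a function $p:\{0,\dots,s\}\to\mathbb R$.

Suppose $Z\ne0$, and let $j$ be least with $p(j)\ne0$. Take any block $B$, and choose $X\in L_s$ with $\operatorname{rk}(X\cap B)=j$. This is possible because $j\le k$ and $s-j\le v-k$. Column $X$ of $P$ lies in $Z$, so
$$
\sum_{Y\subseteq B}p\big(\operatorname{rk}(X\cap Y)\big)=0 .
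$$
In each term $X\cap Y\subseteq X\cap B$, so each term is $0$ or $p(j)$. The value $p(j)$ does occur: as $j\le s\le k$, there is a $Y$ with $X\cap B\subseteq Y\subseteq B$. The sum is therefore a positive multiple of $p(j)$, a contradiction. ∎

*Proof of Theorem 1.* This last step is Block's argument. The functions $w\in\mathbb R^{L_s}$ that are constant on each class of $\mathfrak P_s$ form a space of dimension $\#\mathfrak P_s$. For such a $w$, tacticality says that the function
$$
B\longmapsto\sum_{Y\subseteq B}w(Y)
$$
is constant on each class of $\mathfrak B$. This defines a linear map into a space of dimension $\#\mathfrak B$. It is injective by Proposition 2, so $\#\mathfrak P_s\le\#\mathfrak B$. ∎

## 4. What else the proof gives

**Weaker hypotheses.** We used $k\le v-s$ rather than $k\le v-t$. Of the tactical sequence we used only a partition of $L_s$ and a partition of $\mathcal D$ for which the numbers $K^{(sk)}_{\mathcal X,\mathcal B}$ are well defined. Repeated blocks cause no change.

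**Rank and positive definiteness.** Let $\rho^{(s)}$ and $\kappa^{(s)}$ be the restrictions of $R^{(sk)}$ and $K^{(sk)}$ to the columns in $\mathfrak B$. The injective map above has matrix $(\kappa^{(s)})^\top$, so $\kappa^{(s)}$ has independent rows. The averaged matrix $\omega^{(s)}$ of [9] is $\kappa^{(s)}$ multiplied on both sides by invertible diagonal matrices. Hence $\omega^{(s)}(\omega^{(s)})^\top$ is positive definite, which is [9, Lemma 3.18].

**The Gottlieb–Kantor theorem.** The assumption $2s\le t$ served only to justify (1). For $\mathcal D=L_k$, the number of blocks containing $U$ depends only on $\operatorname{rk}U$, for every $U$, so (1) holds for every $s$. The same proof therefore shows that the inclusion matrix of $L_s$ versus $L_k$ has independent rows whenever $s\le k\le v-s$. The theorem that route 3 takes as input is thus another instance of the argument.

## Appendix. The tactical form of Wilson's identity

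In [9], Theorem 1 is deduced from the identity [9, Theorem 3.13]
$$
\rho^{(e)}(\kappa^{(f)})^\top=\sum_{h=0}^{\min(e,f)}\lambda_{e+f-h,\,h}\,(K^{(he)})^\top R^{(hf)}
\qquad(e+f\le t).
\tag{2}
$$
Nothing above uses (2). Since it is also useful for constructing designs, we record a direct derivation. It condenses the counts in [9, 16], and no novelty is claimed for it.

Let $I\subseteq T$ have ranks $i$ and $i+j\le t$. Define $\lambda_{i,j}$ as the number of blocks $B$ with $B\cap T=I$. Equivalently, $B$ contains $I$ and meets a fixed complement of $I$ in $T$ trivially.

Sort the $\lambda_i$ blocks containing $I$ by their intersection with $T$. There are $\binom jh$ elements of rank $i+j-h$ between $I$ and $T$, where the coefficient is Gaussian for subspaces. Induction on $j$ therefore shows that $\lambda_{i,j}$ does not depend on $I$ and $T$, and that
$$
\lambda_i=\sum_{h=0}^j\binom jh\lambda_{i+j-h,\,h}.
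$$
For $E\in L_e$ and $F\in L_f$, take $i=\operatorname{rk}(E+F)$ and $j=\operatorname{rk}(E\cap F)$. Then $i+j=e+f$, so
$$
\#\{B\in\mathcal D:E+F\subseteq B\}
=\sum_{h=0}^{\min(e,f)}\lambda_{e+f-h,\,h}\ \#\{J\in L_h:J\subseteq E\cap F\}.
$$
Fix $E\in\mathcal E\in\mathfrak P_e$ and sum over all $F$ in a class $\mathcal F\in\mathfrak P_f$. On the left, choosing $B$ before $F$ gives $\sum_{\mathcal B}\rho^{(e)}_{\mathcal E,\mathcal B}\,\kappa^{(f)}_{\mathcal F,\mathcal B}$. On the right, choosing $J$ before $F$ shows that the coefficient of $\lambda_{e+f-h,\,h}$ is $\sum_{\mathcal J\in\mathfrak P_h}K^{(he)}_{\mathcal J,\mathcal E}\,R^{(hf)}_{\mathcal J,\mathcal F}$. This is the $(\mathcal E,\mathcal F)$ entry of (2).
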